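\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\eps}{\varepsilon}

\title{Hamiltonicity and pancyclicity of graphs with an $F$-free complement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Hamiltonicity theorems of Dirac, of Chv\'atal and Erd\H{o}s, and of McDiarmid and Yolov each forbid one graph in the complement of $G$: a star, a clique and a complete bipartite graph, respectively. We prove a sharp theorem of this kind for an arbitrary forbidden graph $F$. If $G$ has $n\ge3$ vertices, its complement contains no copy of $F$, $\delta(G)\ge |F|-1$ and $\kappa(G)\ge\chi(F)-1$, then $G$ is Hamiltonian. We also confirm Bondy's meta-conjecture for all these conditions in large graphs. Once $n$ exceeds an absolute constant, $G$ has cycles of all lengths from $4$ to $n$ unless $G=K_{n/2,n/2}$, and it is pancyclic whenever it contains a triangle. When $F$ is a clique, this gives the recent solutions of the Jackson--Ordaz and Amar--Fournier--Germa conjectures for large graphs.
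\end{abstract}

\section{Introduction}

Much of the theory of Hamilton cycles has grown out of two sufficient conditions. Dirac \cite{Dirac} proved in 1952 that a graph on $n\ge 3$ vertices is Hamiltonian if its minimum degree $\delta(G)$ is at least $n/2$. Twenty years later, Chv\'atal and Erd\H{o}s \cite{CE} reached the same conclusion when the connectivity $\kappa(G)$ is at least the independence number $\alpha(G)$.

A graph is \emph{pancyclic} if it has a cycle of each length between $3$ and $n$. Bondy \cite{Bondy1} showed that $K_{n/2,n/2}$ is the only graph which satisfies Dirac's condition and is not pancyclic. His meta-conjecture \cite{Bondy2} predicts similar behaviour for almost every condition that forces a Hamilton cycle.

For the Chv\'atal--Erd\H{o}s condition this turned out to be difficult. Jackson and Ordaz \cite{JO} conjectured that $\kappa(G)>\alpha(G)$ forces pancyclicity. Amar, Fournier and Germa \cite{AFG} conjectured that $\kappa(G)\ge\alpha(G)$ forces all lengths from $4$ to $n$, unless $G$ is bipartite or $C_5$. Keevash and Sudakov \cite{KS} proved the first conjecture up to a constant factor, Dragani\'c, Munh\'a Correia and Sudakov \cite{DMS-CE} proved it asymptotically, and Letzter \cite{Letzter} proved it for large graphs. Very recently, Liu, Yang and Zeng \cite{LYZ} proved the second conjecture for large graphs.

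A parallel line of work concerns the \emph{bipartite independence number} $\tilde\alpha(G)$. This is the least value of $a+b-1$ over positive integers $a,b$ for which the complement $\overline G$ has no copy of $K_{a,b}$. McDiarmid and Yolov \cite{MY} extended Dirac's theorem to graphs with $\delta(G)\ge\tilde\alpha(G)$, and Dragani\'c, Munh\'a Correia and Sudakov \cite{DMS-Bondy} extended Bondy's theorem to the same graphs.

Both lines of work forbid a subgraph in $\overline G$. One of them asks for connectivity in return, and the other for minimum degree. Our first result shows that they are two cases of one theorem, in which any graph may be forbidden. The order of that graph determines the required degree, and its chromatic number determines the required connectivity.

\begin{thm}\label{thm:ham}
Let $F$ be any graph, and let $G$ be a graph on at least three vertices whose complement does not contain $F$ as a subgraph. If $\delta(G)\ge|F|-1$ and $\kappa(G)\ge\chi(F)-1$, then $G$ is Hamiltonian.
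\end{thm}

\noindent The choices $F=K_{1,\lceil n/2\rceil}$, $F=K_{\alpha(G)+1}$ and $F=K_{a,b}$ give the theorems of Dirac, Chv\'atal--Erd\H{o}s and McDiarmid--Yolov. Taking for $F$ the join of $K_k$ with $\delta(G)+1-k$ independent vertices shows that a $k$-connected graph is Hamiltonian if every independent $k$-set has at least $n-\delta(G)$ neighbours. For $k=2$ this is due to Faudree, Gould, Jacobson and Lesniak \cite{FGJL}.

Both bounds are sharp. Suppose that $F$ has $m\ge3$ vertices, none of them isolated. The join of $K_{m-2}$ with $m-1$ independent vertices is not Hamiltonian, has an $F$-free complement, and has $\delta=\kappa=m-2$. If $\chi(F)=k+1\ge3$, then the join of $K_{k-1}$ with $k$ disjoint large cliques is not Hamiltonian, has an $F$-free complement, and has connectivity $k-1$ and arbitrarily large minimum degree. (For bipartite $F$ the connectivity assumption follows from the others.)

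Our main result is that, in large graphs, the same assumptions give all the other cycle lengths as well.

\begin{thm}\label{thm:main}
There is an absolute constant $n_0$ such that the following holds. Let $F$ and $G$ satisfy the assumptions of Theorem~\ref{thm:ham}, and let $n=|G|\ge n_0$. If $G$ contains a triangle, then it is pancyclic. Otherwise, either $G=K_{n/2,n/2}$ or $G$ has cycles of all lengths from $4$ to $n$.
\end{thm}

\noindent Here $F$ may grow with $n$. A triangle is guaranteed if $\delta(G)\ge|F|$, since $\alpha(G)<|F|$. For complete $F$ we recover the theorems of \cite{Letzter} and \cite{LYZ}, neither of which is used in the proof.

The main new difficulty is that $G$ may have large independence number and still be only $2$-connected, so the Chv\'atal--Erd\H{o}s argument cannot extend a cycle. We instead take a set outside the cycle with as few neighbours as possible. The fewer neighbours it has, the longer are the paths through it, and these paths allow us to use whole intervals of the cycle in place of single successors. For Theorem~\ref{thm:main} we apply this idea to a cycle with many short chords, which serve to adjust its length. For a suitably optimal such cycle, the rest of the graph consists of stars and triangles, and these can be added in a controlled way. The strategy of using short chords and reducing to a remainder without long paths follows \cite{DMS-CE,Letzter,LYZ}. Other borrowed ideas are credited where they appear.

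\section{The proof}

Two vertex sets are \emph{anticomplete} if they are disjoint and no edge joins them. We write $N(Y)$ for the set of vertices outside $Y$ with a neighbour in $Y$, and we identify a component with its vertex set.

Let $G$ and $F$ be as in Theorem~\ref{thm:ham}, and put $n=|G|$ and $d=\delta(G)$. As $|F|\le d+1\le n$, the graph $F$ has an edge. By enlarging $F$, we may assume that it is complete multipartite with exactly $d+1$ vertices. If it has two parts, then $G$ has no cut vertex, since deleting one would leave two components with at least $d$ vertices each. In that case $G$ is $2$-connected and we may split one of the parts. Hence there are integers $t\ge2$ and $a_0\ge\dots\ge a_t\ge1$ with $a_0+\dots+a_t=d+1$ such that $G$ is $t$-connected and has no hole, in the following sense.

\begin{defn}
A \emph{hole} is a family of pairwise anticomplete sets $A_0,\dots,A_t$ with $|A_i|=a_i$.
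\end{defn}

\noindent In particular $\alpha(G)\le d$, so an induced path has at most $2d$ vertices. Thus a path with at least $p$ inner vertices can be shortened, keeping its ends, to have between $p$ and $p+2d$ inner vertices.

Every cycle $C$ is given an orientation. We write $u^{+i}$ and $u^{-i}$ for the vertices $i$ steps after and before $u$, put $u^+=u^{+1}$, and use the same notation for sets. A \emph{bridge of order $p\ge1$} is a path between two distinct vertices of $C$ which has $p$ inner vertices, all outside $C$. A bridge $Q$ between $u$ and $v$ can be inserted in two ways.
\begin{itemize}
\item[(R1)] Replace the arc from $u$ to $v$ by $Q$. This discards the inner vertices of that arc.
\item[(R2)] Suppose that $u^{+i}v^{+j}$ is an edge, where $u^{+i}$ is an inner vertex of the arc from $u$ to $v$, and $v^{+j}$ is an inner vertex of the arc from $v$ to $u$. Follow $Q$ from $u$ to $v$, go backwards to $u^{+i}$, cross to $v^{+j}$, and go forwards to $u$. This discards $i+j-2$ vertices. The only edges lost are the $i$ edges after $u$ and the $j$ edges after $v$.
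\end{itemize}
In particular, if $u,v$ are consecutive or $u^+v^+$ is an edge, then $Q$ can be inserted without discarding any vertex and with the loss of at most two edges.

\subsection{Hamilton cycles}

We first describe the configurations that contain a hole.

\begin{lem}\label{lem:pack}
For each $\sigma\ge t$ there are positive integers $w_1,\dots,w_\sigma$, with $w_i+w_j\le\max\{2,\frac23(d+3-\sigma)\}$ for $i\ne j$, such that $G$ has no pairwise anticomplete sets $Y,W_1,\dots,W_\sigma$ with $|Y|\ge d+1-\sigma$ and $|W_i|=w_i$. If $\sigma\ge d+1-a_0$, we may take all $w_i=1$.
\end{lem}

\begin{proof}
If $\sigma\ge d+1-a_0$, take all $w_i=1$. Given such sets, we obtain a hole by placing $\min\{|Y|,a_0\}$ vertices of $Y$ in $A_0$ and filling the remaining places with the singletons $W_i$.

Otherwise $t\le\sigma<a_1+\dots+a_t$, so we can split $a_1,\dots,a_t$ into $\sigma$ positive summands $w_1,\dots,w_\sigma$ in total. Such sets would again give a hole, as $|Y|>a_0$. Finally, $w_i+w_j\le d+1-a_0-(\sigma-2)$ and $w_i+w_j\le2a_0$, which together give the stated bound.
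\end{proof}

\begin{lem}\label{lem:link}
Let $C$ be a cycle and let $Y$ be a nonempty set disjoint from $C$. Suppose that $|N(Y')|\ge|N(Y)|$ for every $Y'\supseteq Y$ disjoint from $C$. Then $G-Y$ contains $|N(Y)|$ disjoint paths from $N(Y)$ to $C$, each meeting $C$ only in its last vertex.
\end{lem}

\begin{proof}
Otherwise, by Menger's theorem, a set $S$ of fewer than $|N(Y)|$ vertices of $G-Y$ meets all paths from $N(Y)$ to $C$ in $G-Y$. The union $Y'$ of the components of $G-S$ that meet $Y$ is then disjoint from $C$ and has $N(Y')\subseteq S$, a contradiction.
\end{proof}

\noindent We call the last vertices of these paths \emph{terminals}, and the arcs between consecutive terminals \emph{gaps}. There are at least two terminals, since $G$ is $2$-connected. Every vertex of $N(Y)$ on $C$ is a terminal, so the inner vertices of gaps have no neighbours in $Y$. If there is any such inner vertex, then $N(Y)$ separates $G$, and hence $|N(Y)|\ge t$. Note also that $|Y|\ge d+1-|N(Y)|$.

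For a non-Hamilton cycle $C$, let $s(C)$ be the minimum of $|N(Y)|$ over nonempty sets $Y$ disjoint from $C$. Theorem~\ref{thm:ham} follows by applying the next lemma to a longest cycle.

\begin{lem}\label{lem:ext}
For every non-Hamilton cycle $C$ there is a cycle $C'$ with $|C|<|C'|\le|C|+3d$ which contains all but at most $\max\{2,d+2-s(C)\}$ edges of $C$.
\end{lem}

\begin{proof}
Put $s=s(C)$ and $p=\max\{1,d+1-s\}$. Let $Y$ attain the minimum. By passing to a component, we may assume that $G[Y]$ is connected.

For distinct $x,y\in N(Y)$, the graph $B=G[Y\cup\{x,y\}]+xy$ is $2$-connected. Indeed, neither $x$ nor $y$ is a cut vertex. If some $w\in Y$ were one, then a component $Y'$ of $B-w$ avoiding $x$ and $y$ would satisfy $N(Y')\subseteq(N(Y)\setminus\{x,y\})\cup\{w\}$, contrary to the definition of $s$. So every vertex of $Y$ has degree at least $\max\{2,d-s+2\}=p+1$ in $B$. By a theorem of Erd\H{o}s and Gallai \cite{EG}, a $2$-connected graph in which all vertices other than $x,y$ have degree at least $r$ contains an $xy$-path of length at least $r$. Together with Lemma~\ref{lem:link}, this shows that any two terminals are joined by a bridge of order between $p$ and $p+2d\le3d$.

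If some gap has fewer than $p$ inner vertices, apply (R1). Otherwise $s\ge t$, and Lemma~\ref{lem:pack} gives numbers $w_1,\dots,w_s$ with $w_i+w_j\le p+1$. Let $W_i$ consist of the first $w_i$ inner vertices of the $i$-th gap. These sets are anticomplete to $Y$, so some two of them are joined by an edge. Now (R2) discards at most $p-1$ vertices and loses at most $p+1$ edges.
\end{proof}

\subsection{Preparations for pancyclicity}

We use the following known results.

\begin{thm}\label{thm:known}\leavevmode
\begin{enumerate}
\item[(a)] \textup{(Dragani\'c, Munh\'a Correia and Sudakov \cite{DMS-Ham})} Every sufficiently large Hamiltonian graph $\Gamma$ with $|\Gamma|\ge3\alpha(\Gamma)^2$ is pancyclic.
\item[(b)] \textup{(\cite[Lemma 2.9]{DMS-CE}, from \cite{DMS-Ham})} If $P$ is an $xy$-path with $|P|>4k$ in a graph of independence number at most $k$, then this graph has an $xy$-path $P'$ with $|P|-\lceil20k^2/|P|\rceil\le|P'|<|P|$.
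\item[(c)] \textup{(Fan \cite{Fan})} If the vertices other than $x,y$ in a $2$-connected graph have average degree at least $r$, then there is an $xy$-path of length at least $r$.
\item[(d)] \textup{(Szemer\'edi, see \cite{CLRZ})} A $C_4$-free graph of independence number at most $k$ has $O(k^2/\log^2k)$ vertices.
\item[(e)] \textup{(Lou \cite{Lou})} A triangle-free graph on $n\ge6$ vertices with $\kappa\ge\alpha$ is $K_{n/2,n/2}$ or has cycles of all lengths from $4$ to $n$.
\end{enumerate}
\end{thm}

Suppose first that $G$ is triangle-free, and let $S$ be a set of fewer than $d$ vertices. Each component of $G-S$ contains an edge, and one end of this edge has fewer than $d/2$ neighbours in $S$. So each component contains an independent set of size more than $d/2$, and there is only one component. Thus $\kappa(G)\ge d\ge\alpha(G)$, and Theorem~\ref{thm:known}(e) applies.

From now on $G$ contains a triangle. By Theorems~\ref{thm:ham} and~\ref{thm:known}(a) we may assume that $n<3d^2$. In particular $d$ is large. Logarithms are natural unless a base is shown. Put
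\[
\eps=10^{-4}\qquad\text{and}\qquad f=\lceil d^{0.98}\rceil .
\]

\begin{defn}
A \emph{$k$-chord} of a path or cycle is an edge joining the ends of a subpath of length $k$, called its \emph{span}. It is \emph{short} if $k\in\{2,3\}$. Chords are \emph{disjoint} if their spans are pairwise edge-disjoint. A cycle is \emph{flexible} if it has $f$ disjoint short chords, at least one of which is a $2$-chord.
\end{defn}

\noindent If a cycle has $j$ disjoint short chords including a $2$-chord, then replacing some spans by their chords shortens it by any prescribed amount up to $j$. We will find short chords in the following subgraphs.

\begin{defn}
A \emph{$D$-hub} is an induced subgraph $K$ of $G$ with average degree at least $0.999D$ such that, for every set $W$ of at most $D/\log^2d$ vertices, $K-W$ has minimum degree at least $D/3$ and diameter at most $\log^3d$.
\end{defn}

\noindent Hubs come from a standard density argument for finding expanders (compare \cite{KSz,SS}).

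\begin{lem}\label{lem:hub}
Every induced subgraph of $G$ with average degree at least $D>0$ contains a $D$-hub.
\end{lem}

\begin{proof}
Let $\gamma=1/(3000\log d)$. In the given graph choose an induced subgraph $K$ maximizing $\lambda=e(K)/k^{1+\gamma}$, where $k=|K|$. Its average degree is at least $Dn^{-\gamma}\ge0.999D$. Comparing $K$ with $K-v$ shows that each vertex $v$ has degree at least $e(K)/k\ge0.49D$.

Let $S\subseteq V(K)$ have size at most $k/2$, and let $S'=S\cup N_K(S)$. Then
\[
\lambda k^{1+\gamma}\le e(K[S'])+e(K-S)\le\lambda|S'|^{1+\gamma}+\lambda(k-|S|)k^\gamma .
\]
Hence $|S'|^{1+\gamma}\ge2^\gamma|S|^{1+\gamma}$, and so $|S'|\ge(1+\gamma/3)|S|$. If $|W|\le D/\log^2d$, then balls of positive radius in $K-W$ have at least $D/3$ vertices. They therefore grow by a factor of at least $1+\gamma/4$ at each step until they have more than $k/2$ vertices. This takes $O(\log^2d)$ steps, after which any two of them meet.
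\end{proof}

\begin{lem}\label{lem:chain}
Let $K$ be a $D$-hub with $D\ge\eps d$. Let $P$ be a path with an end in $K$, let $W$ be disjoint from $P$, and suppose that $|P|+|W|\le f$ and $j\le f$. Then $P$ can be extended from this end inside $K-W$, by at most $2j\log^3d$ vertices, so that the new part has $j$ disjoint $3$-chords.
\end{lem}

\begin{proof}
After deleting at most $D/\log^2d$ vertices, $K$ still contains a $4$-cycle. Otherwise, its minimum degree would force it to have $\Omega(d^2)$ vertices, contradicting Theorem~\ref{thm:known}(d). So we can repeat the following step $j$ times. Choose a $4$-cycle on unused vertices of $K-W$, go to it from the current end by a shortest path through unused vertices of $K-W$, and traverse three of its edges.
\end{proof}

\subsection{Short cycles}

\begin{lem}\label{lem:short}
$G$ contains $C_\ell$ for all $3\le\ell\le d^{0.99}$, and it contains a flexible cycle of length at most $d^{0.99}$.
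\end{lem}

\begin{proof}
We have a triangle by assumption, and a $4$-cycle by Lemmas~\ref{lem:hub} and~\ref{lem:chain}.

Suppose that $5\le\ell\le d^{0.4}$ and that $G$ has no $C_\ell$. Fix any vertex $v$, and let $L_i$ be the set of vertices at distance $i$ from $v$. Since $G[L_1]$ has no path on $\ell-1$ vertices, each of its subgraphs has a vertex of degree less than $\ell$. So $|L_1|\le\ell d$ and $e(G[L_1])\le\ell|L_1|$.

To bound $|L_2|$ we argue as in \cite{EFRS}. Give each vertex of $L_2$ an adjacent parent in $L_1$, and order $L_2$ so that vertices with the same parent are consecutive. An increasing path on $\ell-1$ vertices either has a single parent, or has a subpath on $\ell-3$ vertices whose ends have different parents. Both cases give a $C_\ell$. Colouring each vertex by the length of a longest increasing path ending there now shows that $|L_2|\le\ell d$.

There are at least $d(d-1-2\ell)$ edges between $L_1$ and $L_2$. Repeatedly deleting vertices of degree less than $\ell$ from this bipartite graph removes at most $2\ell^2d=o(d^2)$ edges. What remains has at least $0.9d^2$ edges, minimum degree at least $\ell$, and parts $A\subseteq L_1$ and $B\subseteq L_2$. If $\ell$ is even, a greedily chosen path in it, together with $v$, gives a $C_\ell$. So $\ell$ is odd. Then $G$ has no path of length three from $v$ to $B$, since such a path could be completed to a $C_\ell$ in the same way. It follows that $A$ and $B$ are independent. Each therefore has size at most $d$, and hence at least $0.9d$.

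As $v$ was arbitrary, every neighbourhood contains an independent set of size at least $0.9d$. Now choose $v$ in a triangle $vxy$. Since there is no path of length three from $v$ to $B$, the set $N(x)$ is anticomplete to $B$. This gives $\alpha(G)\ge1.8d$, a contradiction.

For the remaining lengths, we first find a $(d/3)$-hub $K$ and a path $P$ on $O(\log d)$ vertices which has a $2$-chord and has both ends in $K$. This is immediate if some $(d/3)$-hub contains a triangle, so suppose that none does. Let $K$ be a $d$-hub. It is also a $(d/3)$-hub, so it is triangle-free and contains an independent set $J$ of size at least $0.999d$.

We claim that if $|W|=O(\log d)$, then every $x\notin W$ is within distance $\log_2n+2$ of $K$ in $G-W$. Suppose not, and let $B_i$ be the ball of radius $i$ around $x$ in $G-W$. For some $i\le\log_2n$ we have $|B_{i+1}|\le2|B_i|$. Then $G[B_{i+1}]$ has average degree at least $d/3$, and so it contains a triangle-free $(d/3)$-hub. This gives an independent set of size at least $d/4$ which is anticomplete to $J\setminus W$, contradicting $\alpha(G)\le d$. Now take a triangle $xyz$. Use the claim to join $x$ to $K$ avoiding $y,z$, and then to join $z$ to $K$ avoiding $y$ and the first path. These two paths and $xyz$ form $P$.

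Let $d^{0.4}\le\ell\le d^{0.99}$. Extend $P$ by Lemma~\ref{lem:chain} with $j=\lceil\log^3d\rceil$, and continue greedily in $K$ until it has $\ell$ vertices. Close it into a cycle by a path of length at most $j$ in $K$, and use the chords to reduce the length to $\ell$. Taking $j=f$ and omitting the greedy step gives the required flexible cycle.
\end{proof}

\subsection{Adjusting the length}

The next lemma allows us to overshoot a target length. Its second and third cases adapt the shortening and augmenting arguments of \cite[Section 2.3]{DMS-CE}.

\begin{lem}\label{lem:adjust}
If $\ell>d^{0.99}$ and $G$ has a flexible cycle $Z$ with $\ell\le|Z|\le\ell+10d$, then $G$ contains $C_\ell$.
\end{lem}

\begin{proof}
For each flexible cycle considered, fix $f$ chords as in the definition, and one $2$-chord among them.

\medskip\noindent\textbf{Case 1: $\ell\ge d^{1.03}$.}
Cut $Z$ into five arcs whose lengths differ by at most one. At least three of them share no edge with the span of the $2$-chord, and one of these, $R$, shares edges with at most $f/2$ of the spans. Repeatedly shorten $R$ within its own vertex set, using Theorem~\ref{thm:known}(b). While the cycle has length at least $\ell$, the arc has at least $\ell/6$ vertices, so each step removes at most $\lceil120d^{0.97}\rceil<f/2$ of them. We therefore reach a length in $[\ell,\ell+f/2]$, and finish with the untouched chords.

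\medskip\noindent\textbf{Case 2: $\ell<d^{1.03}$, and $n\le d^{1.9}$ or $t\le d^{0.9}$.}
By averaging, some arc $P$ of $Z$ of length at most $d^{0.98}$ contains at least $d^{0.92}$ of the spans. Let $P'$ be the span of the $2$-chord, and let $Z'$ be a shortest cycle of length at least $\ell$ containing $P$ and $P'$. We are done if $|Z'|\le\ell+d^{0.92}$. Otherwise, no cycle containing $P$ and $P'$ is shorter than $Z'$ by an amount between $1$ and $d^{0.92}$.

Put $g=\lfloor d^{0.91}\rfloor$. Choose an arc $R$ of $Z'$, disjoint from $P\cup P'$, which runs from $v_1$ to $v_g$, where $v_{i+1}=v_i^{+4}$. Let $S_i=N(v_i)\setminus V(Z')$. Let $T_i$ be the set of neighbours of $v_i$ on $Z'$ whose distance from $P\cup P'\cup R$ along $Z'$ exceeds $4g$. Then $|S_i|+|T_i|\ge d-o(d)$.

The sets $S_i$ are pairwise anticomplete, since otherwise a bridge of order one or two could replace the arc from some $v_i$ to some $v_j$. The sets $T_i^{-4i}$ are pairwise disjoint. Indeed, if $i<j$, $w\in T_i$ and $w'=w^{+4(j-i)}\in T_j$, then the edges $v_iw$ and $v_jw'$ could replace the arcs from $v_i$ to $v_j$ and from $w$ to $w'$. This would shorten $Z'$ by $8(j-i)-2$.

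As $|Z'|\le2d^{1.03}$, at most $6d^{0.03}$ of the sets $T_i$ have size at least $d/3$. So at least $g/2$ of the sets $S_i$ have size at least $d/2$. This forces $n>d^{1.9}$, and hence $t\le d^{0.9}$. Grouping these sets in pairs now gives $t+1$ pairwise anticomplete sets of size at least $d$. They contain a hole, a contradiction.

\medskip\noindent\textbf{Case 3: $\ell<d^{1.03}$, $n>d^{1.9}$ and $t>d^{0.9}$.}
Here we start from the flexible cycle of Lemma~\ref{lem:short}. It has an arc $P$ of length at most $d^{0.85}$ containing at least $d^{0.83}$ of the spans. Let $P'$ be the span of the $2$-chord, and let $Z'$ be a longest cycle of length less than $\ell$ containing $P$ and $P'$. Note that $|Z'|\ge f$. It suffices to lengthen $Z'$ by an amount between $1$ and $d^{0.83}$ while keeping $P$ and $P'$, because the chords then give a $C_\ell$.

By Tur\'an's theorem, $G-V(Z')$ has average degree at least $d^{0.9}/3$, so it contains a $(d^{0.9}/3)$-hub $K$. By Menger's theorem there are $\lfloor d^{0.89}\rfloor$ disjoint induced paths from $Z'$ to $K$, with inner vertices outside both. At least half of them start outside $P\cup P'$. Put $L=\lfloor d^{0.6}\rfloor$. By averaging, at least $d^{0.45}$ of the paths start in one arc $R$ which has at most $L$ vertices and is disjoint from $P\cup P'$. Consider only these paths.

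If two of them have at most $2L+1$ vertices, extend one greedily by $L$ vertices in $K$, avoiding the other, and join the two ends by a path of length at most $\log^3d$ in $K$. Otherwise, on each path but one, take every second vertex among those at distance $L+1,\dots,2L$ from the start. We have chosen more than $d$ vertices, so two of them are adjacent, and they lie on different paths. In both cases we obtain a bridge of order between $L$ and $6L$ joining two vertices of $R$. Using it in place of the corresponding part of $R$ completes the proof.
\end{proof}

\subsection{An optimal flexible cycle}

Suppose for a contradiction that $G$ has no $C_\ell$ for some $3\le\ell\le n$. By Lemma~\ref{lem:short}, $\ell>d^{0.99}$ and some flexible cycle has length less than $\ell$. For a cycle $Z$, let $q(Z)$ be the largest number of disjoint $2$-chords of $Z$, and put
\[
\psi(Z)=|Z|+3\min\{q(Z),20\}.
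\]
Among flexible cycles of length less than $\ell$, choose $C$ to maximize $\psi$ and, subject to this, to maximize $q$. Call a flexible cycle $Z$ \emph{better} if $|Z|\le|C|+10d$ and $(\psi(Z),q(Z))$ is lexicographically larger than $(\psi(C),q(C))$. By the choice of $C$ and Lemma~\ref{lem:adjust}, \emph{there is no better cycle}.

Let $H=G-V(C)$ and $s=s(C)$. Fix $f$ chords showing that $C$ is flexible, and also a family of $\min\{q(C),20\}$ disjoint $2$-chords. Let $E_0$ be the set of edges in the spans of both families, so that $|E_0|\le4f$.

\begin{claim}\label{cl:att}
Every component $X$ of $H$ satisfies $|N(X)|+\alpha(X)\le d+4f$.
\end{claim}

\begin{proof}
Let $U=\{u\in N(X):uu^+\notin E_0\}$. Any two vertices of $N(X)$ are joined by a bridge of order at most $2d$. Hence $U^+$ is disjoint from $N(X)$ and independent, as otherwise we could insert a bridge while keeping $E_0$ and obtain a better cycle. So $|U|+\alpha(X)\le d$.
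\end{proof}

\begin{claim}\label{cl:sparse}
Every subgraph of $H$ has average degree less than $4\eps d$. In particular, $s>(1-4\eps)d$.
\end{claim}

\begin{proof}
A nonempty set with $s$ neighbours induces a graph of minimum degree at least $d-s$, so the second statement follows from the first. Suppose that the first one fails. We choose a $D$-hub $K$ and a set $Y_0\subseteq V(H)$ containing it, as follows.
\begin{itemize}
\item[(A)] If $s\le(1-\eps)d$, let $|N(Y_0)|=s$, put $D=d-s$, and take $K$ inside $Y_0$.
\item[(B)] If $s>(1-\eps)d$, put $D=4\eps d$, take $K$ inside $H$, and let $Y_0$ be the component of $H$ containing $K$.
\end{itemize}
Among the nonempty sets $Y\subseteq V(H)$ with
\begin{equation}\label{eq:Y}
|N(Y)|+|V(K)\setminus Y|\le|N(Y_0)|,
\end{equation}
choose one minimizing $\sigma=|N(Y)|$. In case (A) we have $\sigma=s$ and $V(K)\subseteq Y$. In case (B), Claim~\ref{cl:att} gives $|V(K)\setminus Y|\le\eps d+4f$. In both cases $d-\sigma\le D$ and $|V(K)\cap Y|\ge2$. The choice of $Y$ allows us to apply Lemma~\ref{lem:link}, which gives $\sigma$ terminals.

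For any two vertices $u,v\in N(Y)$, the graph $G[Y\cup\{u,v\}]$ has two disjoint paths from $\{u,v\}$ to $V(K)\cap Y$. Otherwise a single vertex $w$ meets all such paths. Let $Y'$ be the union of the components of $G[Y\setminus\{w\}]$ that meet $K$. Then $N(Y')\subseteq(N(Y)\setminus\{u,v\})\cup\{w\}$, and $Y'$ misses at most one more vertex of $K$ than $Y$ does. So $Y'$ satisfies \eqref{eq:Y} and has fewer neighbours, a contradiction.

Thus any two terminals are joined to $K$ through $H$ by two disjoint induced paths, which meet $K$ only in their ends $x,y$. We join $x$ to $y$ in $K$ as follows. If $K$ has three vertex-disjoint triangles, go from $x$ by a shortest path in $K-y$ to one that avoids $x$ and $y$, and traverse two of its edges. In any case, use Lemma~\ref{lem:chain} to add $f$ disjoint $3$-chords, avoiding $y$ and ending at some $x'$. At most $d^{0.99}$ vertices of $K$ have been used. Deleting all of them except $x'$ leaves a $2$-connected graph in which the vertices other than $x',y$ have average degree at least $0.99D$. By Theorem~\ref{thm:known}(c), it has an $x'y$-path with at least $0.98D$ inner vertices, and we may take one with at most $3d$.

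So any two terminals are joined by a bridge of order between $0.98D$ and $8d$ with $f$ disjoint $3$-chords. Inserting it while discarding at most $0.9D$ vertices lengthens $C$ by more than $60$, and hence increases $\psi$. The new cycle is better if $K$ has three vertex-disjoint triangles, or if the span of some $2$-chord of $C$ is kept.

Suppose that $K$ has three vertex-disjoint triangles. By (R1), every gap has more than $0.9D$ inner vertices, and so $\sigma\ge t$. Lemma~\ref{lem:pack} gives numbers with $w_i+w_j\le0.7D$. By (R2), the sets formed by the first $w_i$ inner vertices of the $i$-th gap are pairwise anticomplete. Together with $Y$, they contradict Lemma~\ref{lem:pack}.

So $K$ becomes triangle-free after deleting at most six vertices, and hence it has an independent set $J$ with $|J|\ge0.99D$. Fix a $2$-chord of $C$. At least $\sigma-2$ gaps contain no edge of its span, and by (R1) each of them has more than $0.9D$ inner vertices. In $\sigma-2$ such gaps, call the set of the first $\lfloor0.4D\rfloor$ inner vertices a \emph{window}. The windows are anticomplete to $Y$ and, by (R2), to each other. In particular $|J\cap Y|+\sigma-2\le d$. This rules out case (B), where $|J\cap Y|\ge2\eps d$ and $\sigma>(1-\eps)d$.

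Hence $J\subseteq Y$ and $\sigma=d-D$. If $\sigma=2$, take any $\lfloor0.4D\rfloor$ vertices outside $Y\cup N(Y)$ as a single window. They exist because a vertex of $C$ outside $N(Y)$ has at least $d-2$ such neighbours. We now have $\sigma'=\max\{\sigma-2,1\}$ windows. So $N(Y)$ separates $G$, and $t\le\sigma\le d$.

Split $a_0,\dots,a_t$ into $\sigma+1$ positive summands, viewed as groups of places in a hole. Assign one window to each of the $\sigma'$ largest groups, and fill as much of the group as possible from its window. If the largest group has size at least $0.1D$, then at most $d+1-0.1D-(\sigma-3)=0.9D+4$ places remain empty. Otherwise these $\sigma'$ groups are full, and the at most three other groups have fewer than $0.3D$ places. In both cases $J$ can fill the remaining places. This produces a hole, a contradiction.
\end{proof}

\begin{claim}\label{cl:few}
$q(C)<d/100$.
\end{claim}

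\begin{proof}
By Lemma~\ref{lem:ext} and Claim~\ref{cl:sparse}, we can lengthen $C$ by at most $3d$ while losing at most $4\eps d+2$ edges. If $q(C)\ge d/100$, the new cycle has at least $d/200\ge f$ disjoint $2$-chords, so it is better.
\end{proof}

\noindent The next claim uses Letzter's idea \cite{Letzter} of considering first and third successors together.

\begin{claim}\label{cl:star}
Every vertex of $H$ has at least $0.99d$ neighbours on $C$, and $H$ has no path on four vertices. If $H$ has an edge, then $q(C)\ge20$.
\end{claim}

\begin{proof}
Call a vertex of $H$ \emph{light} if it has at most $d/100$ neighbours in $H$. Suppose that $x_1\dots x_k$ is a path of light vertices, where either $k=4$, or $k=2$ and $q(C)<20$. By Claim~\ref{cl:att}, these vertices have at least $0.95d$ common neighbours on $C$. Let $E_1$ consist of $E_0$ and the edges in the spans of $q(C)$ disjoint $2$-chords. Let $U$ be the set of common neighbours $u$ for which none of the three edges after $u$ lies in $E_1$. By Claim~\ref{cl:few}, $|U|\ge0.8d$. Any two vertices $u,v\in U$ are joined by the bridge $ux_1\dots x_kv$.

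If two vertices of $U$ are at distance at most three along $C$, apply (R1). Otherwise the vertices $u^+,u^{+3}$ with $u\in U$ are distinct, and since there are more than $d$ of them, they span an edge. This edge is not of the form $u^+u^{+3}$, by the definition of $q(C)$, so we can apply (R2).

The resulting cycle $Z$ contains $E_1$ and has the new $2$-chord $ux_2$. Hence it is flexible, $q(Z)>q(C)$ and $|Z|\ge|C|+k-4$. If $k=4$, then $\psi(Z)\ge\psi(C)$. If $k=2$, then $\psi(Z)\ge\psi(C)-2+3$. In both cases $Z$ is better, so no such path exists.

It remains to show that every vertex of a component $X$ of $H$ is light. Claims~\ref{cl:att} and~\ref{cl:sparse} give $\alpha(X)\le5\eps d$. The light vertices span no path on four vertices, so they induce a $3$-colourable graph, and $X$ has at most $15\eps d$ of them. By Claim~\ref{cl:sparse} they make up at least half of $X$. Thus $|X|\le30\eps d<d/100$, as required.
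\end{proof}

\noindent So every component of $H$ is a clique on at most three vertices or a star with at least two leaves.

\begin{claim}\label{cl:tri}
If a component $X$ of $H$ is a triangle, then $|N(X)|\ge d-1$.
\end{claim}

\begin{proof}
Otherwise $U=N(X)$ has size $d-2$, and all edges between $U$ and $X$ are present. Any two vertices of $U$ are then joined by a bridge of order three with two disjoint $2$-chords. Inserting it gives a better cycle, provided that we discard at most one vertex and lose at most two edges of $E_0$.

Choose $u_0\in U$ so that neither of the two edges after $u_0$ lies in $E_0$. By (R1) and (R2), the set $X$, the pair $\{u_0^+,u_0^{+2}\}$ and the $d-3$ singletons $\{u^+\}$ with $u\in U\setminus\{u_0\}$ are pairwise anticomplete. In particular $U$ separates $G$, so $t\le d-2$. Hence either $a_0\ge3$ or $a_0=a_1=2$. In the first case, put $X$ into $A_0$ and fill the other places with $U^+$. In the second, let $A_0$ consist of two vertices of $X$, let $A_1$ be the pair, and fill the other places with the singletons. Either way we obtain a hole.
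\end{proof}

\subsection{Completing the proof}

Let $Z$ be any cycle with $V(Z)\supseteq V(C)$. We say that $Z$ \emph{absorbs} a set $S$ of vertices outside $Z$ if some cycle with vertex set $V(Z)\cup S$ contains all but at most three edges of $Z$. The components of $G-V(Z)$ are again cliques on at most three vertices or stars, and every triangle among them is a component of $H$.

\begin{lem}\label{lem:abs}
Every component $X$ of $G-V(Z)$ contains a set of one or two vertices which $Z$ absorbs. If $X$ is a star with at least two leaves, this set can be chosen to contain the centre.
\end{lem}

\begin{proof}
Suppose that $X$ is a clique and that the statement fails. Then $N(X)^+$ is independent and anticomplete to $X$. So $N(X)$ separates $G$, and $|N(X)|\ge t$. Also $|N(X)|\ge d-1$, by the minimum degree or by Claim~\ref{cl:tri}. Since either $a_0\ge2$ or $t=d$, we get $|N(X)|\ge d+1-a_0$. This contradicts Lemma~\ref{lem:pack}.

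Now let $X$ be a star with centre $y$ and leaf set $\Lambda$, where $|\Lambda|\ge2$. Let $U=N(y)\cap V(Z)$, which is nonempty by Claim~\ref{cl:star}, and let $M=N(X)\setminus U$. If $M=\emptyset$, put $T=U$, and note that $|T|\ge d-1$ by considering a leaf. Otherwise choose $w\in M$ with $w^+\notin M$ and put $T=U\cup\{w\}$, so that $|T|+|\Lambda|=\deg(y)+1$. In both cases $T^+\cup\Lambda$ has more than $d$ vertices, so it spans an edge.

Each vertex of $U$ is joined to each other vertex of $N(X)$ by a bridge whose inner vertices are $y$ and at most one leaf. If the edge is $u^+v^+$ with $u,v\in T$, we insert such a bridge between $u$ and $v$. Otherwise $u^+\in N(X)$ for some $u\in T$. By the choice of $w$, one of $u,u^+$ lies in $U$, and we insert such a bridge between them.
\end{proof}

\noindent Components with two vertices might always be absorbed whole, which would leave a parity problem. In \cite{LYZ} this is resolved by an exchange that may discard a vertex of the cycle. We keep all vertices of the cycle by using three components at once.

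\begin{lem}\label{lem:three}
Let $x_1,x_2,x_3$ be pairwise non-adjacent vertices outside $Z$, each with at least $d-1$ neighbours on $Z$. Then $Z$ absorbs a nonempty subset of $\{x_1,x_2,x_3\}$.
\end{lem}

\begin{proof}
Suppose not, and let $U_i=N(x_i)\cap V(Z)$. Then $I_i=U_i^+\cup\{x_i\}$ is independent, so it is a maximum independent set. Hence each $x_j$ with $j\ne i$ has a neighbour in $U_i^+$. It has only one: given two such neighbours $u^+,v^+$, we could replace the edges $uu^+,vv^+$ by the paths $ux_iv$ and $u^+x_jv^+$. So there is a unique edge $e_{ij}=uu^+$ with $u\in U_i$ and $u^+\in U_j$.

These six edges are distinct. To see this, let $\{i,j,k\}=\{1,2,3\}$. If $e_{ij}$ equals $e_{ji}$ or $e_{jk}$, then $x_j$ is adjacent to both its ends and is absorbed. If $e_{ij}=e_{ik}=uu^+$, then replacing $u^+$ by $x_j,x_k$ in $I_i$ gives a larger independent set. The same argument for the reverse orientation shows that $e_{ij}\ne e_{kj}$.

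Suppose that $e_{ij}=uu^+$, $e_{ik}=vv^+$ and $e_{jk}=ww^+$ occur in this cyclic order. Go from $u$ through $x_i$ to $v$, backwards to $u^+$, through $x_j$ to $w$, backwards to $v^+$, through $x_k$ to $w^+$, and forwards to $u$. This absorbs all three vertices. Hence, for every permutation $(i,j,k)$, the cyclic order is $e_{ij},e_{jk},e_{ik}$.

Order the edges of $Z$ linearly, starting at $e_{12}$. The permutations $(1,2,3)$, $(1,3,2)$ and $(3,1,2)$ give $e_{23}<e_{13}<e_{32}<e_{31}$. Then $(2,1,3)$ gives $e_{23}<e_{21}<e_{13}$. So $e_{23}<e_{21}<e_{31}$, which contradicts the order required by $(2,3,1)$.
\end{proof}

Starting from $C$, at most four absorptions lead to a cycle $Z$ such that $G-V(Z)$ is empty or has an isolated vertex. None is needed if $H$ already has an isolated vertex. If some component of $H$ is a star with at least two leaves, one application of Lemma~\ref{lem:abs} suffices. Otherwise all components are edges or triangles. If there are at most two of them, apply Lemma~\ref{lem:abs} at most twice to each. If there are at least three, fix three of them and apply Lemma~\ref{lem:abs} to each triangle among them. Either an isolated vertex appears, or we are left with three single edges. In the latter case Lemma~\ref{lem:three}, applied to one end of each edge, creates an isolated vertex.

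If any absorption was made, then $H$ has an edge, and $q(C)\ge20$ by Claim~\ref{cl:star}. At most twelve edges were lost, so every cycle in the sequence has two disjoint $2$-chords. The first one to have length at least $\ell$ would have length at most $\ell+2$, and so would give a $C_\ell$. Hence $|Z|<\ell\le n$, and $G-V(Z)$ has an isolated vertex $x$.

Keep $x$ outside, and apply Lemma~\ref{lem:abs} to the other components until the cycle has length $\ell-1$ or $\ell$. In the former case, absorb $x$ by the same lemma. We obtain a $C_\ell$, and this contradiction proves Theorem~\ref{thm:main}. \qed

\section{Concluding remarks}

Theorem~\ref{thm:ham} holds for all $n\ge3$, but our proof of Theorem~\ref{thm:main} needs $n$ to be large. It is natural to ask whether every graph which satisfies the assumptions of Theorem~\ref{thm:ham} and contains a triangle is pancyclic. For bipartite $F$ this is true by \cite{DMS-Bondy}. For complete $F$ it would imply the Jackson--Ordaz conjecture for graphs of every order, which we do not settle here.

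\end{document}
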